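\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gp}{\operatorname{G}_{\{p\}}}
\newcommand{\GE}{\operatorname{G}_{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\op}[1]{\operatorname{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
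\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mtx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\numberwithin{equation}{section}

\begin{document}

\title[Galois representations ramified at one prime]{Galois representations ramified at one prime and with image of level $8$, $9$ or $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and let $n>1$. We construct uncountably many Galois representations $\rho:\op{Gal}(\bar{\Q}/\Q)\to\GL_n(\Z_p)$, unramified outside $\{p,\infty\}$, whose image contains the kernel of $\SL_n(\Z_p)\to\SL_n(\Z/p^t\Z)$, where $t=1$ if $p\geq5$, $t=2$ if $p=3$, and $t=3$ if $p=2$. The result is unconditional. For $p\leq 7$ we show that no smaller value of $t$ works for all $n$. For $p\geq5$, complex conjugation can be given any non-scalar signature with $t=2$.
\end{abstract}

\maketitle

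\section{Introduction}

Let $p$ be a prime and $n>1$ an integer. Write $\Q_{\{p\}}$ for the largest algebraic extension of $\Q$ unramified outside $\{p,\infty\}$, and $\Gp$ for its Galois group over $\Q$. For $t\geq0$, put
\[\U_t:=\ker\left(\SL_n(\Z_p)\to\SL_n(\Z/p^t\Z)\right).\]
A $p$-adic form of the inverse Galois problem with minimal ramification asks for continuous representations $\Gp\to\GL_n(\Z_p)$ whose image contains some $\U_t$. Modular forms of level one provide examples when $n=2$. In higher dimensions there are geometric constructions with large image, such as that of N.~Katz \cite{Katz}, but these allow ramification at other primes.

R.~Greenberg \cite{Greenberg} solved the problem for regular primes $p\geq4\lfloor n/2\rfloor+1$, by mapping a free pro-$p$ Galois group onto a Sylow pro-$p$ subgroup of $\SL_n(\Z_p)$; see also \cite{CornutRay}. This Sylow subgroup contains $\U_1$, but it needs $n$ generators, and so $n$ is bounded in terms of $p$. A.~Ray \cite{Ray21} allowed irregular primes and obtained $\U_4$ when $p\geq2^{n+2+2e(p)}$, where $e(p)$ is the index of irregularity. C.~Maire \cite{Maire} obtained open image for all $n$ and all odd $p$, allowing ramification at $2$ when $p\equiv1\pmod 4$. In \cite{Ray23}, Ray treated all $n$ and all $p\geq7$, assuming a weak form of Vandiver's conjecture when $p\equiv1\pmod4$, with
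\begin{equation}\label{old t}
t=8(n^2-n)\left(3+\lfloor\log_p(2^n+1)\rfloor\right)+8.
\end{equation}

There have been two recent advances. Ray \cite{Ray26} has removed the Vandiver-type hypothesis and covered all odd primes, in a statement that does not specify $t$. D.~Lim and Maire \cite{LimMaire} have prescribed the signature $(r,s)$ of complex conjugation, where $r\geq s\geq1$ and $r+s=n$. They obtain $t=4krs-2k+2$ for any $k$ with $p^k>r(r+2)(r+3)$, with $p$ odd and with the same ramification as in \cite{Maire}. This value is at least $4(n-1)$. Thus, for a fixed prime, these explicit bounds tend to infinity with $n$.

\begin{question}\label{question}
Let $p$ be a prime. Is there an integer $t$ such that, for every $n>1$, some representation $\Gp\to\GL_n(\Z_p)$ has image containing $\U_t$? If so, what is the least such $t$?
\end{question}

\subsection{Statement of the main results}
Set
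\[t(2):=3,\qquad t(3):=2,\qquad t(p):=1\quad\text{for }p\geq5.\]

\begin{theorem*}[Theorem \ref{main thm}]
For every prime $p$ and every $n>1$, there are uncountably many representations $\rho:\Gp\to\GL_n(\Z_p)$, with pairwise distinct kernels, whose image contains $\U_{t(p)}$.
\end{theorem*}

The larger values at $2$ and $3$ are forced.

\begin{theorem*}[Theorem \ref{optimal thm}]
If $(p,n)$ is one of $(2,3)$, $(3,2)$, $(5,2)$, $(7,2)$, then no representation $\Gp\to\GL_n(\Z_p)$ has image containing $\U_{t(p)-1}$.
\end{theorem*}

The last two cases are immediate from known results on mod-$p$ representations. The two theorems answer Question \ref{question} completely for $p\leq7$. For $p\geq11$ they show that the least $t$ is $0$ or $1$, and we do not decide which. The value $0$ would realize $\op{PSL}_n(\F_p)$ as a Galois group over $\Q$, ramified at a single prime, for every $n$ prime to $p-1$.

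The representations of \cite{Ray23} are odd: a complex conjugation $c_\infty$ has trace $0$ or $\pm1$. For large $n$, those constructed for Theorem \ref{main thm} are not. Our last result shows that \eqref{old t} can be replaced by $t=2$ even if oddness, or any other non-scalar signature, is imposed.

\begin{theorem*}[Theorem \ref{signature thm}]
Let $p\geq5$, and let $0\leq a\leq n-2$ with $a\equiv n\pmod2$. There are uncountably many representations $\rho:\Gp\to\GL_n(\Z_p)$, with pairwise distinct kernels, such that $\tr\rho(c_\infty)=\pm a$ and the image of $\rho$ contains $\U_2$.
\end{theorem*}

For $p\geq5$, a cyclotomic twist makes all of these images open in $\GL_n(\Z_p)$ without changing $t$ (Remark \ref{twist remark}).

\subsection{Method of proof}
Suppose that $p$ is odd. As in \cite{Ray23}, the constituents of the residual representation are the trivial character and one odd character $\nu$, so that obstructions involve only $1,\nu,\nu^{-1}$. We observe that a classical bound for the relative class number of $\Q(\mu_p)$, combined with the reflection theorem, always provides a $\nu$ for which the obstructions vanish. The method of Greenberg \cite{Greenberg}, in the form given to it by Maire \cite{Maire}, then lets us prescribe three generators of a pro-$p$ subgroup of the image when $p\geq5$, and two when $p=3$. When $p=2$ we can prescribe two generators, one of which must be an involution.

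The main task is to generate a congruence subgroup of bounded level with so few elements. In \cite{Ray23} and \cite{LimMaire}, root spaces are separated by the eigenvalues of diagonal matrices, and this costs a power of $p$ which grows with $n$. We use instead a generator $x$ whose reduction is unipotent with large Jordan blocks. The conjugates of a single elementary matrix under $x$ then fill out a row or a column, and no power of $p$ is lost. For $p=3$ the row and the column have to share a generator, and we separate them by commutators. For $p=2$ we use the conjugates of a reflection, which leads to a problem about recurrent sequences over $\F_2$.

\subsection{Organization}
Section \ref{s 2} fixes notation and produces the character $\nu$. Section \ref{s 3} reduces the existence theorems to statements about matrices, and these are proved in section \ref{s 4}. In section \ref{s 5} we deduce the existence theorems and prove the lower bounds.

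\section{Preliminaries}\label{s 2}

All representations are continuous, and subgroups of profinite groups are generated in the topological sense. We write $e_i$ for the standard column vectors, $e_{i,j}$ for the matrix units, and $\bar g$ for the reduction of a matrix $g$ modulo $p$. Set $N_m:=\sum_{i<m}e_{i,i+1}$, a matrix of size $m$. Let $\chi$ be the $p$-adic cyclotomic character and $\bar\chi$ its reduction.

\subsection{An unobstructed character}
Let $p$ be odd. Put $E:=\Q(\mu_p)$, $\Delta:=\op{Gal}(E/\Q)$ and $\GE:=\op{Gal}(\Q_{\{p\}}/E)$. Let $\cC:=\op{Cl}(E)\otimes\F_p$, and for a character $\psi:\Delta\to\F_p^\times$ let $\cC(\psi)$ be the $\psi$-eigenspace.

\begin{lemma}\label{cohomology}
We have $H^2(\Gp,\F_p(\psi))\simeq\cC(\bar\chi\psi^{-1})$. If this group vanishes and $\psi$ is trivial or odd, then $H^1(\Gp,\F_p(\psi))$ has dimension $1$.
\end{lemma}

\begin{proof}
The field $E$ is totally complex and has a single prime above $p$, which is principal. Hence $\mathcal O_E[1/p]$ has trivial Brauer group and the same class group as $E$. Kummer theory gives $H^2(\GE,\mu_p)\simeq\cC$ as $\Delta$-modules (cf.\ \cite[Proposition 8.3.11]{NSW}). Twisting by $\psi\bar\chi^{-1}$ and taking $\Delta$-invariants gives the first assertion. The second follows from the global Euler characteristic formula \cite[Theorem 8.7.4]{NSW}.
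\end{proof}

\begin{proposition}\label{choice of nu}
If $p\geq5$, there is an odd character $\nu:\Delta\to\F_p^\times$ such that $\nu\neq\nu^{-1}$ and $\cC(\bar\chi\nu)=\cC(\bar\chi\nu^{-1})=0$.
\end{proposition}

\begin{proof}
We first recall the proof of a classical bound for the relative class number $h^-$ of $E$ (see Carlitz \cite{Carlitz} and Mets\"ankyl\"a \cite{Metsankyla}). For a complex Dirichlet character $\theta$ modulo $p$, the sum $\sum_{a=1}^{p-1}\theta(a)(\frac ap-\frac12)$ equals $B_{1,\theta}$ if $\theta$ is odd, and $0$ otherwise. By orthogonality,
\[\sum_{\theta\text{ odd}}|B_{1,\theta}|^2=(p-1)\sum_{a=1}^{p-1}\left(\frac ap-\frac12\right)^2=\frac{(p-1)^2(p-2)}{12p}.\]
So the mean of $|B_{1,\theta}/2|^2$ over the $(p-1)/2$ odd characters is less than $p/24$. The class number formula $h^-=2p\prod_{\theta\text{ odd}}(-B_{1,\theta}/2)$ and the inequality of arithmetic and geometric means give
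\begin{equation}\label{h bound}
h^-<2p\,(p/24)^{(p-1)/4}.
\end{equation}
Since $16p^6<24^{p-1}$ for $p\geq5$, it follows that $h^-<p^{(p-3)/4}$.

There are at least $(p-3)/4$ pairs $\{\nu,\nu^{-1}\}$ of distinct odd characters. If the proposition fails, each pair has a member $\nu$ with $\cC(\bar\chi\nu^{-1})\neq0$. As $\bar\chi\nu^{-1}$ is even, the reflection theorem \cite[Theorem 10.9]{Washington} gives $\cC(\nu)\neq0$. Each pair therefore contributes a factor $p$ to $h^-$, which contradicts the bound.
\end{proof}

\begin{remark}
For $p\geq13$, \eqref{h bound} gives $h^-<p^{(p-5)/4}$, so one can also require $\nu\neq\bar\chi^{\pm1}$. Thus the hypothesis made in \cite{Ray23} for $p\equiv1\pmod4$ always holds.
\end{remark}

For $p\geq5$, fix $\nu$ as in Proposition \ref{choice of nu}. For $p=3$, where $\cC=0$, let $\nu:=\bar\chi$. Set $\Sigma:=\{\mathbf 1,\nu,\nu^{-1}\}$. This set has three elements if $p\geq5$ and two if $p=3$. Since $\cC(\bar\chi)=0$ by \cite[Proposition 6.16]{Washington}, Lemma \ref{cohomology} gives
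\begin{equation}\label{unobstructed}
H^2(\Gp,\F_p(\psi))=0\quad\text{and}\quad\dim H^1(\Gp,\F_p(\psi))=1\qquad\text{for }\psi\in\Sigma.
\end{equation}

\subsection{Small primes}
We shall use the following known results. Only the first is needed for the existence theorems.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item The maximal pro-$2$ quotient of $\op{G}_{\{2\}}$ is the pro-$2$ completion of $\Z*\Z/2\Z$.
\item Every finite quotient of $\op{G}_{\{2\}}$ of order less than $272$ is a $2$-group.
\item For $p\in\{3,5,7\}$, every representation $\Gp\to\GL_2(\bar\F_p)$ is reducible.
\end{enumerate}
\end{theorem}

Part (1) is due to Markshaitis \cite{Markshaitis} and part (2) to Harbater; both are in \cite[\S2]{Harbater}. Part (3) is due to Serre \cite[p.~710]{Serre} for $p=3$. For $p=5,7$, odd representations are excluded by Khare and Wintenberger \cite{KW,Khare}. An even one has a twist of Serre weight $3$, $5$ or $7$, and these weights are excluded by Moon and Taguchi \cite{MoonTaguchi}.

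\subsection{The congruence filtration}
Let $p$ be any prime, and let $\Gamma\subset\GL_n(\Z_p)$ be a closed subgroup with $\det\Gamma$ finite. For $j\geq1$, we call $\bar A$ the \emph{symbol at level $j$} of $1+p^jA$. As in \cite{Ray21,Ray23}, we consider the spaces
\[\Phi_j=\Phi_j(\Gamma):=\{\bar A\mid A\in M_n(\Z_p),\ 1+p^jA\in\Gamma\}\subset M_n(\F_p).\]
They are stable under conjugation by $\Gamma$. The next lemma is standard.

\begin{lemma}\label{Phi lemma}
We have $[\Phi_i,\Phi_j]\subset\Phi_{i+j}$. If $p^j>2$, then $\Phi_j\subset\Phi_{j+1}\subset\fsl_n(\F_p)$, and $\Gamma$ contains $\U_j$ if and only if $\Phi_j=\fsl_n(\F_p)$.
\end{lemma}

\begin{proof}
The symbol of a commutator is the bracket of the symbols. Let $p^j>2$. Then $1+p^j\Z_p$ is torsion-free, so every element $1+p^jA$ of $\Gamma$ lies in $\U_j$. Moreover $(1+p^jA)^p\equiv1+p^{j+1}A\pmod{p^{j+2}}$. This gives the inclusions. If $\Phi_j=\fsl_n(\F_p)$, then $\Gamma\cap\U_i$ surjects onto $\U_i/\U_{i+1}$ for every $i\geq j$, and so the closed subgroup $\Gamma$ contains $\U_j$. The converse is clear.
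\end{proof}

\section{Lifting with prescribed generators}\label{s 3}

Let $\cI\subset\SL_n(\Z_p)$ be the pro-$p$ group of matrices that are upper unitriangular modulo $p$. Suppose first that $p$ is odd, and view characters of $\Delta$ as $\Z_p^\times$-valued through the Teichm\"uller lift. Fix a diagonal representation
\[\tau=\diag(\alpha_1,\dots,\alpha_n):\Delta\to\GL_n(\Z_p),\qquad\alpha_i\in\{\mathbf1,\nu\}.\]

\begin{definition}
A tuple $(x_\psi)_{\psi\in\Sigma}$ of elements of $\cI$ is \emph{$\tau$-admissible} if
\[\tau(\delta)\,x_\psi\,\tau(\delta)^{-1}=x_\psi^{\psi(\delta)}\qquad\text{for all }\delta\in\Delta\text{ and }\psi\in\Sigma.\]
\end{definition}

The following is a version in families of the lifting arguments of \cite{Greenberg,Maire}.

\begin{proposition}\label{lifting}
There is an element $\sigma\in\Gp$ with the following property. For every $\tau$-admissible tuple $(x_\psi)$, generating a group $\Gamma$, there is a representation $\rho$ of $\Gp$ with image $\Gamma\,\tau(\Delta)$ such that $\rho(\sigma)=x_{\mathbf1}$ and $\tr\rho(c_\infty)=\tr\tau(c_\infty)$.
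\end{proposition}

\begin{proof}
Take the product of copies of $\cI$ indexed by all $\tau$-admissible tuples, with $\Delta$ acting through $\tau$. Let $\xi_\psi$ be the element whose component at a tuple is the entry $x_\psi$ of that tuple. The $\xi_\psi$ generate a $\Delta$-stable, finitely generated pro-$p$ group $H$. Let $H=H_1\supset H_2\supset\cdots$ be its lower $p$-central series.

We claim that each $H_i/H_{i+1}$ is a sum of modules $\F_p(\psi)$ with $\psi\in\Sigma$. Let $\mathfrak J$ be the set of integral matrices that are strictly upper triangular modulo $p$, and put $\cI_k:=\cI\cap(1+\mathfrak J^k)$. The group $\cI_k/\cI_{k+1}$ embeds in $\mathfrak J^k/\mathfrak J^{k+1}$, which is spanned by multiples of matrix units. So $\Delta$ acts on it through characters $\alpha_a\alpha_b^{-1}\in\Sigma$. Every finite $\Delta$-quotient of $H$ is a subquotient of a finite power of some $\cI/\cI_k$. The claim now follows from the Jordan--H\"older theorem for groups with operators.

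The module $H/H_2$ is a quotient of $\bigoplus_{\psi\in\Sigma}\F_p(\psi)$, so its summands are pairwise non-isomorphic. By \eqref{unobstructed}, we may choose a non-zero class in $H^1$ for each summand. These classes define a homomorphism $\Gp\to(H/H_2)\rtimes\Delta$ over $\Delta$. The image of $\GE$ is a submodule of $H/H_2$ projecting onto each summand, so it is all of $H/H_2$. The obstruction to lifting from $(H/H_i)\rtimes\Delta$ to $(H/H_{i+1})\rtimes\Delta$ lies in $H^2(\Gp,H_i/H_{i+1})$, which vanishes by the claim and \eqref{unobstructed}. In the limit we obtain a homomorphism $\Gp\to H\rtimes\Delta$. It maps $\GE$ onto $H$, since $H_2$ is the Frattini subgroup of $H$.

Let $\sigma$ be a preimage of $\xi_{\mathbf1}$. Projection to one component, together with $\tau$, defines $\rho$. Finally, $\bar\rho$ is upper triangular with diagonal $\bar\tau$. As $p$ is odd, the involutions $\rho(c_\infty)$ and $\tau(c_\infty)$ have the same eigenvalues with multiplicity.
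\end{proof}

\begin{proposition}\label{criterion}
Let $p^t>2$. Suppose that one of the following holds.
\begin{enumerate}
\item The prime $p$ is odd, and some $\tau$-admissible tuple generates a group containing $\U_t$.
\item We have $p=2$, and there are $x\in\SL_n(\Z_2)$ and $c\in\GL_n(\Z_2)$, with $c^2=1$, which generate a pro-$2$ group containing $\U_t$.
\end{enumerate}
Then there are uncountably many representations $\rho:\Gp\to\GL_n(\Z_p)$, with pairwise distinct kernels, whose image contains $\U_t$. In case \textup{(1)}, they satisfy $\tr\rho(c_\infty)=\tr\tau(c_\infty)$.
\end{proposition}

\begin{proof}
In case (1) write $x:=x_{\mathbf1}$. In case (2), conjugate so that $x\in\cI$. For $\lambda\in1+p^{t+1}\Z_p$, replace $x$ by
\[x(\lambda):=x\cdot\diag(\lambda,1,\dots,1,\lambda^{-1})\]
and keep the other generators. This preserves admissibility in case (1), and it does not change the group modulo $p^{t+1}$. By Lemma \ref{Phi lemma}, the new group still contains $\U_t$. Proposition \ref{lifting}, or Theorem \ref{known}(1), gives representations $\rho_\lambda$ with determinant of finite order and image containing $\U_t$, such that $\rho_\lambda(\sigma)=x(\lambda)$ for a fixed $\sigma$. The diagonal entries of $x$ are units, so $\lambda\mapsto\tr x(\lambda)$ takes each value at most twice. Thus the $\rho_\lambda$ have uncountably many different traces.

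It remains to see that a given kernel accounts for only finitely many traces. If two members $\rho,\rho'$ of the family have the same kernel, the isomorphism between their images induces an automorphism of the Lie algebra $\fsl_n(\Q_p)$. After replacing $\rho$ by a $\GL_n(\Q_p)$-conjugate of itself or of its dual, we may therefore assume that $\rho$ and $\rho'$ agree on an open normal subgroup. The image of this subgroup has scalar centralizer, so $\rho'=\rho\otimes\eta$ for a character $\eta:\Gp\to\Q_p^\times$ of finite order. There are only finitely many such $\eta$, because the abelianization of $\Gp$ is $\Z_p^\times$.
\end{proof}

\section{Controlling the level of the image}\label{s 4}

We now construct the matrices required by Proposition \ref{criterion}.

\subsection{A finer filtration}
Let $p$ be odd and write $n=r+s$ with $r,s\geq1$. Decompose $M_n(\F_p)=\g^+\oplus\g^-$ into block diagonal and block antidiagonal matrices, with blocks of sizes $r$ and $s$. We write $(B,C)$ for the element of $\g^-$ with upper right block $B$ and lower left block $C$. Let $\g_0^+$ be the trace zero part of $\g^+$.

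Let $\fP$ be the radical of the order of integral matrices that are block upper triangular modulo $p$. The powers $\fP^{2i+1}$ and $\fP^{2i}$ consist respectively of the matrices
\[p^i\mtx{pA}{B}{pC}{pD}\qquad\text{and}\qquad p^i\mtx{A}{B}{pC}{D}\]
with $A,B,C,D$ integral. Define the \emph{leading term} of the first, in degree $2i+1$, to be $(\bar B,\bar C)\in\g^-$, and that of the second, in degree $2i$, to be $\diag(\bar A,\bar D)\in\g^+$. Leading terms multiply as matrices, and the degrees add.

Put $\cP_j:=\SL_n(\Z_p)\cap(1+\fP^j)$ for $j\geq 1$. Then $\U_t\subset\cP_{2t-1}$. Taking the leading term of $g-1$ embeds $\cP_j/\cP_{j+1}$ in $\g^-$ for $j$ odd and in $\g_0^+$ for $j$ even. For a closed subgroup $H\subset\cP_1$, let $\Psi_j$ be the image of $H\cap\cP_j$. Then $[\Psi_i,\Psi_j]\subset\Psi_{i+j}$. For $Y\in\fP^j$ we have $(1+Y)^p\equiv1+pY+Y^p$ modulo $\fP^{j+3}$. Hence
\begin{equation}\label{powers}
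\begin{gathered}
\Psi_j\subset\Psi_{j+2}\quad\text{if }(p,j)\neq(3,1),\\
X+X^3\in\Psi_3\quad\text{if }p=3\text{ and }X\in\Psi_1.
\end{gathered}
\end{equation}

\begin{lemma}\label{Psi lemma}
Let $t\geq1$ with $(p,t)\neq(3,1)$. Suppose that $\Psi_{2t-1}=\g^-$, and that the centralizer of $\Psi_1$ in $\g^+$ consists of scalars. Then $H$ contains $\U_t$.
\end{lemma}

\begin{proof}
The trace form is non-degenerate on $\g^+$ and on $\g^-$, and $\tr(Z[X,Y])=\tr([Z,X]Y)$. So the orthogonal complement of $[\Psi_1,\g^-]$ in $\g^+$ is the centralizer of $\Psi_1$. It follows that $\Psi_{2t}=\g_0^+$. By \eqref{powers}, $H\cap\cP_j$ surjects onto $\cP_j/\cP_{j+1}$ for all $j\geq2t-1$. Hence $H\supset\cP_{2t-1}\supset\U_t$.
\end{proof}

Over $\F_p$, a column vector is cyclic for $1+N_m$ if and only if its last coordinate is non-zero, and a row vector is cyclic if and only if its first coordinate is non-zero. Any $m$ consecutive translates of a cyclic vector form a basis.

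\subsection{The primes $p\geq5$}

\begin{proposition}\label{large p}
Let $p\geq5$, let $r\geq s\geq1$ with $r+s=n$, and let $\tau=\diag(\nu\op{I}_r,\op{I}_s)$. There is a $\tau$-admissible tuple generating a group which contains $\U_1$ if $s=1$, and $\U_2$ if $s\geq2$.
\end{proposition}

\begin{proof}
Put $J_m:=1+N_m$. For any integral blocks $B$ and $C$, the tuple
\[x=x_{\mathbf1}=\mtx{J_r}{0}{0}{J_s},\qquad x_\nu=\mtx{1}{B}{0}{1},\qquad x_{\nu^{-1}}=\mtx{1}{0}{pC}{1}\]
is $\tau$-admissible. Let $H\subset\cP_1$ be generated by the conjugates of $x_\nu$ and $x_{\nu^{-1}}$ under powers of $x$. We need only specify $B$ and $C$ modulo $p$, and we work over $\F_p$ from now on. The spaces $\Psi_j$ are stable under $x$, and for all $k\in\Z$ the space $\Psi_1$ contains $(B_k,0)$ and $(0,C_k)$, where
\[B_k:=J_r^kBJ_s^{-k},\qquad C_k:=J_s^kCJ_r^{-k}.\]
If $s=1$, take $B=e_r$ and $C=e_1^T$. Both are cyclic, so $\Psi_1=\g^-$, and Lemma \ref{Psi lemma} gives $H\supset\U_1$.

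Let $s\geq2$. Take the cyclic columns $u=e_r\in\F_p^r$ and $v=e_s\in\F_p^s$, and the cyclic row $w=e_1^T+e_s^T$ of length $s$, so that $wv=1$. We choose a cyclic row $\phi$ of length $r$ such that the numbers $a_k:=\phi J_r^ku$ satisfy
\[a_0=0,\qquad a_k\neq0\quad\text{for }1\leq k\leq r-1.\]
This is possible: the values $a_0,\dots,a_{r-1}$ can be prescribed freely, and the condition $\phi e_1=\phi(J_r-1)^{r-1}u\neq0$ excludes only one value of $a_{r-1}$. Set $B=uw$ and $C=v\phi$.

Now $\Psi_2$ contains $Z:=[(B,0),(0,C)]=\diag(u\phi,0)$. Therefore $\Psi_3$ contains
\[[Z,(B_k,0)]=a_k\,(uwJ_s^{-k},0)\qquad\text{and}\qquad[(0,C_{-k}),Z]=a_k\,(0,J_s^{-k}v\phi).\]
It also contains $(uw,0)$ and $(0,v\phi)$, by \eqref{powers}. Taking $1\leq k\leq s-1$, we find that $\Psi_3$ contains $(uw',0)$ for every row $w'$ and $(0,v'\phi)$ for every column $v'$. Since $u$ and $\phi$ are cyclic, stability under $x$ gives $\Psi_3=\g^-$.

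Finally, suppose that $\diag(A,D)$ centralizes $\Psi_1$. Since $AB_k=B_kD$, the column $J_r^ku$ and the row $wJ_s^{-k}$ are eigenvectors of $A$ and $D$ respectively, with a common eigenvalue $\lambda_k$. Since $DC_k=C_kA$, the column $J_s^kv$ and the row $\phi J_r^{-k}$ are eigenvectors of $D$ and $A$, with a common eigenvalue $\mu_k$. From $wv\neq0$ we get $\lambda_k=\mu_k$, and from $a_1\neq0$ we get $\mu_k=\lambda_{k+1}$. So $\diag(A,D)$ is scalar, and Lemma \ref{Psi lemma} gives $H\supset\U_2$.
\end{proof}

\subsection{The prime $3$}
Here an admissible tuple is a pair $x,y\in\cI$ such that conjugation by $\tau(c_\infty)$ fixes $x$ and inverts $y$.

\begin{proposition}\label{p=3}
Let $p=3$ and $n>1$. For a suitable $\tau$, there is a $\tau$-admissible pair generating a group $\Gamma$ which contains $\U_2$.
\end{proposition}

\begin{proof}
Assume first that $n\neq3$. Take $r=n-1$, $s=1$ and $\tau=\diag(\nu\op{I}_r,1)$. Let $\pi:=N_r+3e_{r,1}$, so that $\pi^r=3$, and let $J:=1+\pi$. Let $u=e_r$, and let $\phi$ be an integral row of length $r$, to be chosen below, such that
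\begin{equation}\label{phi conditions}
\phi e_1\equiv1,\qquad\phi u\not\equiv-1\pmod3.
\end{equation}
Set
\[x:=\mtx{J}{0}{0}{(\det J)^{-1}},\qquad X:=\mtx{0}{u}{3\phi}{0},\qquad y:=(1+X/2)(1-X/2)^{-1}.\]
Conjugation by $\tau(c_\infty)$ negates $X$ and so inverts $y$. Hence $\det y=\pm1$, and reduction modulo $3$ shows that $\det y=1$. The pair $x,y$ is thus admissible.

Let $H:=\Gamma\cap\cP_1$, and compute leading terms over $\F_3$. The conjugates of $y$ show that
\[X_k:=(J^ku,\phi J^{-k})\in\Psi_1\qquad\text{for all }k\in\Z.\]
Since the vectors $J^ku$ span $\F_3^r$, the centralizer of $\Psi_1$ in $\g^+$ consists of scalars. By Lemma \ref{Psi lemma}, it suffices to prove that $\Psi_3=\g^-$. The element $x$ acts unipotently on $\g^-$, and the map
\[\epsilon:\g^-\to\F_3^2,\qquad(B,C)\mapsto(e_r^TB,\,Ce_1)\]
identifies the coinvariants with $\F_3^2$. By Nakayama's lemma, we need only show that $\epsilon(\Psi_3)=\F_3^2$. By \eqref{powers}, $\Psi_3$ contains $X_0+X_0^3=(1+\phi u)X_0$, so $(1,1)\in\epsilon(\Psi_3)$. It remains to find an element of $\Psi_3$ on which the two coordinates of $\epsilon$ differ.

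\emph{The cases $n=2$ and $n=4$.} Take $\phi=e_1^T$. If $n=2$, then $x=\diag(4,1/4)\in\cP_2$ gives the element $Z=\diag(1,-1)$ of $\Psi_2$. If $n=4$, then $x^3=\diag(4+3\pi+3\pi^2,1/64)\in\cP_2$ gives the element $Z=\diag(1+N_3+N_3^2,0)$. In both cases $[Z,X_0]\in\Psi_3$ and $\epsilon([Z,X_0])=\pm(1,-1)$.

\emph{The case $n\geq5$.} Put $a_k:=\phi J^ku$. Then $\epsilon(X_iX_jX_k)=(a_{k-j},a_{j-i})$. On the element
\[[[X_0,X_1],X_2]=X_0X_1X_2-X_1X_0X_2-X_2X_0X_1+X_2X_1X_0\]
of $\Psi_3$, the second coordinate of $\epsilon$ minus the first is therefore
\[a_2+a_1-a_{-1}-a_{-2}=\phi z,\qquad\text{where }z:=J^{-2}(J+1)(J-1)^3u.\]
As $r\geq4$, the vector $z$ is a non-zero element of the span of $e_1,\dots,e_{r-1}$. A vector space is not the union of two proper subspaces, so there is a row $\phi$ with $\phi e_r=0$, $\phi e_1\neq0$ and $\phi z\neq0$. After scaling, it satisfies \eqref{phi conditions}.

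\emph{The case $n=3$.} Here we take $\tau=\diag(\mathbf1,\nu,\mathbf1)$, $x=1+3e_{3,1}$ and $y=1+N+N^2/2$, where $N=N_3$. This pair is admissible. The symbols at level $1$ of $x$, $y^3$ and $y^{\pm1}xy^{\mp1}$ are $e_{3,1}$, $N$ and $e_{3,1}\pm S+T$, where
\[S:=e_{1,2}+e_{2,1}-e_{2,3}-e_{3,2},\qquad T:=e_{1,3}-\op{I}_3.\]
By Lemma \ref{Phi lemma}, $\Phi_2(\Gamma)$ contains $e_{3,1},N,S,T$ and the brackets
\begin{align*}
[N,e_{3,1}]&=e_{2,1}-e_{3,2},&[S,e_{3,1}]&=-e_{2,1}-e_{3,2},\\
[T,e_{3,1}]&=e_{1,1}-e_{3,3},&[N,S]&=\op{I}_3+e_{1,3}.
\end{align*}
These eight matrices span $\fsl_3(\F_3)$. Hence $\Gamma\supset\U_2$.
\end{proof}

\subsection{The prime $2$}

\begin{proposition}\label{p=2}
For every $n>1$, there are $x\in\SL_n(\Z_2)$ and an involution $c\in\GL_n(\Z_2)$ which generate a pro-$2$ group $\Gamma$ containing $\U_3$.
\end{proposition}

\begin{proof}
If $n=2$, take $x=1+2e_{1,2}$ and $c=e_{1,2}+e_{2,1}$. The squares and the commutator of $x$ and $cxc$ show that $\Phi_2$ contains $e_{1,2}$, $e_{2,1}$ and $\op{I}_2$. So $\Gamma\supset\U_2$. Assume from now on that $n\geq3$.

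\emph{Step 1: the generators.} Let $x$ be the companion matrix of $T^n-2T^{n-1}+1$ if $n$ is a power of $2$, and of $(T-1)^n$ otherwise. Then $\det x=1$, and $\bar x$ is unipotent with a single Jordan block. Let $v\in\Z_2^n$ be a cyclic vector for $x$. The sequences $k\mapsto w'x^kv\bmod2$, where $w'$ is an integral row, are exactly the sequences $\Z\to\F_2$ whose $n$-th difference vanishes. Such a sequence is determined by any $n$ consecutive terms. Choose an integral row $w$ such that $wv=1$ and
\begin{equation}\label{b def}
b_k:=wx^kv\bmod 2=1+\binom{k+n-2}{n-1}\qquad\text{for all }k\in\Z.
\end{equation}
Here binomial coefficients are viewed as polynomials in the upper entry, and their values are reduced modulo $2$. In particular,
\begin{equation}\label{b window}
b_{-(n-2)}=\cdots=b_{-1}=b_0=1,\qquad b_1=0.
\end{equation}
Set $c:=1-2vw$. This is an involution congruent to $1$ modulo $2$, so $\Gamma$ is a pro-$2$ group. By Lemma \ref{Phi lemma}, we must show that $\Phi_3=\fsl_n(\F_2)$.

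Over $\F_2$, put $T_{i,j}:=x^ivwx^{-j}$, so that $T_{i,j}T_{k,l}=b_{k-j}T_{i,l}$. By \eqref{b def} we have $w(x-1)^{n-1}v=1$. Hence $w$ is cyclic, and the $T_{i,j}$ span $M_n(\F_2)$. The symbol of $x^kcx^{-k}$ is $T_{k,k}\in\Phi_1$. Therefore
\begin{equation}\label{double}
[T_{0,0},T_{k,k}]=b_kT_{0,k}+b_{-k}T_{k,0}\in\Phi_2\subset\Phi_3.
\end{equation}
If $b_e=0$ and $b_{-e}=1$, this shows that $T_{e,0}\in\Phi_2$. For such $e$ and all $k$, we get
\begin{equation}\label{triple}
[T_{e,0},T_{k,k}]=b_kT_{e,k}+b_{e-k}T_{k,0}\in\Phi_3.
\end{equation}
By \eqref{b window}, this applies to $e=1$.

\emph{Step 2: passage to a sequence.} Suppose that $\Phi_3\neq\fsl_n(\F_2)$. The orthogonal complement $\Phi_3^\perp$ for the trace form is stable under $x$ and strictly contains the scalars. As $x$ acts unipotently, there is a non-scalar $Y\in\Phi_3^\perp$ with $x^{-1}Yx=Y+\varepsilon\op{I}_n$ for some $\varepsilon\in\F_2$. Put $f_k:=wYx^kv$. Then
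\[\tr(YT_{i,j})=f_{i-j}+j\varepsilon b_{i-j}.\]
From \eqref{triple} with $e=1$ we obtain
\begin{equation}\label{relation 1}
b_kf_{1-k}+b_{1-k}f_k=k\varepsilon\,b_kb_{1-k}.
\end{equation}
If $n$ is odd, then $\varepsilon=0$ because $\tr(x^{-1}Yx)=\tr Y$. If $n$ is even, then $b_2=1+n=1$, and comparing \eqref{relation 1} for $k=2$ and $k=-1$ again gives $\varepsilon=0$. Thus $\tr(YT_{i,j})=f_{i-j}$, and \eqref{double} yields
\begin{equation}\label{relation 0}
b_kf_{-k}=b_{-k}f_k.
\end{equation}
Adding $\op{I}_n$ to $Y$ adds $b$ to $f$, so we may assume that $f_{-1}=0$. Since $Y\neq0$, the sequence $f$ is not zero.

\emph{Step 3: determination of $f$.} We show by induction that $f_k=0$ for $1\leq k\leq n-1$. In this range, \eqref{relation 1} reads $f_k=b_kf_{1-k}$. So we may assume that $b_k=1$, and then $k\geq2$. Put $e:=k-1$, and note that $b_{-e}=1$. If $b_e=1$, then $f_k=f_{-e}=f_e=0$ by \eqref{relation 0} and induction. If $b_e=0$, then \eqref{triple} applies and gives $f_k=f_{-1}=0$. This completes the induction. As $f$ is non-zero and its $n$-th difference vanishes, it follows that $f_0=1$ and
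\[f_k=\binom{k-1}{n-1}\qquad\text{for all }k\in\Z.\]

\emph{Step 4: a contradiction.} Let $R$ be the largest power of $2$ dividing $n$. We have $f_{-k}=\binom{k+n-1}{n-1}=1+b_{k+1}$, and in $\F_2[[T]]$,
\[\sum_{k\geq0}f_{-k}T^k=(1+T)^{-n}=1+T^R+\text{higher terms}.\]
Thus $f_{-R}=1$. Since $f_{-1}=0$, we have $R>1$, and so $b_R=1+f_{-(R-1)}=1$. By \eqref{relation 0}, $f_R\neq0$, and Step 3 forces $R=n$.

So $n\geq4$ is a power of $2$. By the choice of $x$, we have $x^n=1+2(x^{n-1}-1)$ in $\Gamma$, and hence $\bar x^{-1}+1\in\Phi_1$. Therefore $\Phi_3$ contains
\[[T_{1,1},[\bar x^{-1},T_{0,0}]]=[T_{1,1},T_{-1,0}+T_{0,1}]=T_{1,0}+T_{1,1}+T_{0,1},\]
where we have used \eqref{b window}. Its pairing with $Y$ is $f_1+f_0+f_{-1}=1$. This contradicts $Y\in\Phi_3^\perp$.
\end{proof}

\section{Proofs of the main results}\label{s 5}

\subsection{Existence}

\begin{theorem}\label{main thm}
For every prime $p$ and every $n>1$, there are uncountably many representations $\rho:\Gp\to\GL_n(\Z_p)$, with pairwise distinct kernels, whose image contains $\U_{t(p)}$.
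\end{theorem}

\begin{proof}
Apply Proposition \ref{criterion}. Its hypothesis is supplied by Proposition \ref{large p} with $s=1$ if $p\geq5$, by Proposition \ref{p=3} if $p=3$, and by Proposition \ref{p=2} if $p=2$.
\end{proof}

\begin{theorem}\label{signature thm}
Let $p\geq5$, and let $0\leq a\leq n-2$ with $a\equiv n\pmod2$. There are uncountably many representations $\rho:\Gp\to\GL_n(\Z_p)$, with pairwise distinct kernels, such that $\tr\rho(c_\infty)=\pm a$ and the image of $\rho$ contains $\U_2$.
\end{theorem}

\begin{proof}
Apply Propositions \ref{large p} and \ref{criterion} with $r=(n+a)/2$ and $s=(n-a)/2$. Since $\nu$ is odd, $\tr\tau(c_\infty)=s-r=-a$.
\end{proof}

\begin{remark}\label{twist remark}
Let $p\geq5$, and let $\rho$ be one of the representations just constructed, with $t=1$ or $t=2$ accordingly. The proof of Proposition \ref{large p} finds $\U_t$ inside the normal closure of $x_\nu$ and $x_{\nu^{-1}}$. By Lemma \ref{Phi lemma}, this remains true when $x$ is replaced by $x(\lambda)$. As $\nu\neq\mathbf 1$, admissibility shows that $x_\nu$ and $x_{\nu^{-1}}$ lie in the closed commutator subgroup of the image. Hence the image of every twist of $\rho$ contains $\U_t$. In particular, $\rho\otimes\chi$ has open image in $\GL_n(\Z_p)$, since its determinant has open image.
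\end{remark}

\subsection{Optimality}
The lower bound at $2$ rests on a property of $\SL_3(\Z_2)$. We begin with a counting lemma.

\begin{lemma}\label{counting}
Let $p=2$, and let $K\subset\U_1$ be generated by $d$ elements, with symbols $Z_1,\dots,Z_d$ at level $1$. Put $m:=\dim\Phi_1(K)$. Then $\Phi_2(K)$ is spanned by $[\Phi_1(K),\Phi_1(K)]$, the matrices $Z_i+Z_i^2$, and $d-m$ further elements. If the $i$-th generator is an involution, then $Z_i+Z_i^2=0$. If $d\leq3$, then $\dim\Phi_2(K)\leq6$.
\end{lemma}

\begin{proof}
The quotient $K/(K\cap\U_2)$ is elementary abelian of rank $m$. So the Frattini subgroup of $K$ lies in $K\cap\U_2$ with index at most $2^{d-m}$. Since $\U_2/\U_3$ is central in $\U_1/\U_3$, the image of the Frattini subgroup in $\U_2/\U_3$ is generated by the commutators and the squares of the generators. The square of the $i$-th generator has symbol $Z_i+Z_i^2$ at level $2$. Finally, $\binom m2+d+(d-m)\leq6$ for $m\leq d\leq3$.
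\end{proof}

\begin{proposition}\label{SL3}
Let $\Gamma\subset\SL_3(\Z_2)$ be a pro-$2$ group generated by elements $x$ and $c$ with $c^2=1$. Then $\Gamma$ does not contain $\U_2$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma\supset\U_2$, so that $\dim\Phi_2=8$. Put $K:=\Gamma\cap\U_1$. By Lemma \ref{counting}, $K$ is not generated by three elements.

\emph{Case 1: $\bar c=1$.} Let $q\in\{1,2,4\}$ be the order of $\bar x$. Then $K$ is generated by $x^q$ and the involutions $c_i:=x^icx^{-i}$ for $0\leq i<q$. Hence $q=4$. So $\bar x$ has a single Jordan block, and its centralizer is the commutative ring $\F_2[\bar x]$. Let $A_i$ and $Z$ be the symbols of $c_i$ and $x^4$ at level $1$. Conjugation by $x$ permutes $A_0,\dots,A_3$ cyclically, and $Z\in\F_2[\bar x]$. With $m=\dim\Phi_1$, Lemma \ref{counting} gives
\[8\leq\binom m2+1+(5-m).\]
Thus $m=4$ or $m=5$.

If $m=4$, equality holds. So $Z\neq0$, and no two linearly independent elements of $\Phi_1$ commute. There is a unique non-trivial linear relation among $A_0,\dots,A_3,Z$. It is invariant under $x$, so it is either $Z=\sum A_i$ or $\sum A_i=0$. In the first case, replace the generator $x$ by $cx$. Since $(cx)^4=c_0c_1c_2c_3x^4$, this makes $Z=0$, which has been excluded. In the second case, $A_0+A_2=A_1+A_3$ is fixed by $x$. It therefore commutes with $Z$, although the two are linearly independent. This is a contradiction.

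If $m=5$, then $\Phi_2$ is spanned by the $[A_i,A_j]$, the $[Z,A_i]$ and $Z+Z^2$. The nilpotent elements of $\F_2[\bar x]$ form a space of dimension $2$, so there is a non-zero one, $Y$, with $\tr(Y[A_0,A_1])=0$. The linear form $W\mapsto\tr(YW)$ on $M_3(\F_2)$ is invariant under $x$. Hence it kills every $[A_i,A_{i+1}]$, with indices modulo $4$. It also kills $[A_i,A_{i+2}]$, which equals $W+\bar x^2W\bar x^{-2}$ for $W=A_iA_{i+2}$. It kills $[Z,A_i]$ because $Y$ commutes with $Z$, and it kills $Z+Z^2$ because $Y(Z+Z^2)$ is nilpotent. So it vanishes on $\Phi_2=\fsl_3(\F_2)$. This is impossible, as $Y$ is not scalar.

\emph{Case 2: $\bar c\neq1$.} Let $\bar\Gamma$ be the reduction of $\Gamma$. The kernel of $\Z*\Z/2\Z\to\bar\Gamma$ is torsion-free, hence free of rank $1+\#\bar\Gamma/2$, and it has dense image in $K$. So $\#\bar\Gamma=8$, and we may assume that $\bar\Gamma$ is the upper unitriangular group. The involution $\bar c$ is not central in $\bar\Gamma$, so it is conjugate there to $1+e_{1,2}$ or $1+e_{2,3}$. These two are exchanged by taking the inverse transpose and reversing the basis, which preserves $\U_2$. We may therefore assume that $\bar c=1+e_{2,3}$. The eigenvalues of $c$ are $1,-1,-1$, so $c+1=vw$ for an integral column $v\equiv e_2$ and an integral row $w\equiv e_3^T$ modulo $2$. In particular, the $(3,1)$ and $(3,2)$ entries of $c$ are divisible by $4$.

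We now pass to the basis $2e_3,e_1,e_2$ of $\Q_2^3$. This replaces $g=(g_{ij})$ by
\[g'=\begin{pmatrix}g_{33}&g_{31}/2&g_{32}/2\\2g_{13}&g_{11}&g_{12}\\2g_{23}&g_{21}&g_{22}\end{pmatrix},\]
and $\Gamma$ by a subgroup $\Gamma'$ of $\cI$. We have $c'\equiv1\pmod2$, and the symbol $A_0$ of $c'$ has $(3,1)$ entry equal to $1$. From $\Gamma\supset\U_2$ we see that $\Phi_1(\Gamma')$ contains $e_{1,2}$ and $e_{1,3}$. Likewise, $\Phi_2(\Gamma')$ contains $e_{1,2},e_{1,3},e_{2,3},e_{3,2}$ and the diagonal matrices of trace zero. Thus $\dim\Phi_1(\Gamma')\geq3$ and $\dim\Phi_2(\Gamma')\geq6$.

Let $q$ be the order of $x'$ modulo $2$, and let $Z$ be the symbol of $(x')^q$. As in Case 1, $\Gamma'\cap\U_1$ is generated by $(x')^q$ and $q$ conjugates of $c'$. If $q\leq2$, then $d=m=3$ in Lemma \ref{counting}, and $\dim\Phi_2(\Gamma')\leq4$. Hence $q=4$, and both superdiagonal entries of $x'$ are odd.

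The space $\Phi_1(\Gamma')$ is now spanned by $Z$ and $D^kA_0$ for $0\leq k\leq3$, where $D:=\op{Ad}(x')-1$. The lowest non-zero diagonals of the matrices $D^kA_0$ are, in order,
\[e_{3,1},\qquad e_{2,1}+e_{3,2},\qquad e_{1,1}+e_{3,3},\qquad e_{1,2}+e_{2,3}.\]
The matrix $Z$ is a polynomial in the reduction of $x'$ and has trace zero, so it is strictly upper triangular with equal $(1,2)$ and $(2,3)$ entries. It follows that every strictly upper triangular element of $\Phi_1(\Gamma')$ has equal $(1,2)$ and $(2,3)$ entries. This contradicts $e_{1,2}\in\Phi_1(\Gamma')$.
\end{proof}

\begin{theorem}\label{optimal thm}
If $(p,n)$ is one of $(2,3)$, $(3,2)$, $(5,2)$, $(7,2)$, then no representation $\Gp\to\GL_n(\Z_p)$ has image containing $\U_{t(p)-1}$.
\end{theorem}

\begin{proof}
Suppose that $\rho$ is such a representation. If $p=5$ or $7$, the image of $\bar\rho$ contains $\SL_2(\F_p)$, contrary to Theorem \ref{known}(3).

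Let $(p,n)=(2,3)$. Cubing is an automorphism of $\Z_2^\times$, so we may twist $\rho$ by $(\det\rho)^{-1/3}$. The image then lies in $\SL_3(\Z_2)$ and still contains $\U_2$. Since $\#\SL_3(\F_2)=168$, it is a pro-$2$ group by Theorem \ref{known}(2). By Theorem \ref{known}(1), it is generated by two elements, one of which has square $1$. This contradicts Proposition \ref{SL3}.

Finally, let $(p,n)=(3,2)$. Every character $\op{G}_{\{3\}}\to\bar\F_3^\times$ is a power of $\bar\chi$. By Theorem \ref{known}(3), we may therefore conjugate $\rho$ in $\GL_2(\Z_3)$ into the form
\[\rho=\mtx{\alpha}{\beta}{3\gamma}{\delta},\qquad\bar\alpha,\bar\delta\in\{\mathbf1,\bar\chi\}.\]
Put $\psi:=\bar\alpha/\bar\delta=\bar\delta/\bar\alpha$. Both $\bar\beta/\bar\delta$ and $\bar\gamma/\bar\alpha$ are cocycles with values in $\F_3(\psi)$. By \eqref{unobstructed}, their restrictions $\bar\beta,\bar\gamma:\GE\to\F_3$ are linearly dependent. The pro-$3$ group $\U_1$ lies in $\rho(\GE)$, and on its preimage $\bar\beta$ vanishes while $\bar\gamma$ does not. Hence $\bar\beta$ vanishes on $\GE$, and
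\[\U_1\subset\rho(\GE)\subset1+3M_2(\Z_3).\]
So $\GE$ has an elementary abelian quotient of order at least $3^3$. But \eqref{unobstructed} shows that $H^1(\GE,\F_3)$ has dimension $2$, a contradiction.
\end{proof}

\end{document}
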